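\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmnowhere}{Theorem~\ref{thm:nowhere}}
\newtheorem*{thmneg}{Theorem~\ref{thm:neg}}
\newtheorem*{thmhyper}{Theorem~\ref{thm:hyper}}
\newtheorem*{thmsharp}{Theorem~\ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}

\title{When is magnitude stable for finite metric spaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

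\begin{document}

\begin{abstract}
Magnitude is nowhere continuous on the Gromov--Hausdorff space of finite metric spaces. We prove two Lipschitz stability theorems for it, neither of which assumes genericity or a bound on dimension. On $\delta$-separated $n$-point spaces of negative type, magnitude is Lipschitz with the quasi-polynomial constant $(\delta^{-1}\log n)^{O(\log^2 n)}$, and no polynomial constant is possible. On hypermetric spaces with at most $n$ points, it is Lipschitz even when points collide. For subsets of $L_1$ the optimal constant is $n^{(1+o(1))n}$: moving one point by $n^{-(1-\eta)n}$ can reduce the magnitude from order $n$ to $o(n)$. Conversely, in a normed space that does not embed in $L_1$, magnitude is unbounded near every finite set.
\end{abstract}

\maketitle

\section{Introduction}

The magnitude of a finite metric space, defined by Leinster \cite{Leinster}, is a measure of its effective number of points. The \emph{similarity matrix} of a space $X$ is $Z_X=(e^{-d(x,y)})_{x,y\in X}$. When it is invertible, the \emph{weighting} and the \emph{magnitude} of $X$ are
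\[
w_X=Z_X^{-1}\one \qquad\text{and}\qquad |X|=\one^\top w_X,
\]
where $\one$ is the vector of ones. One usually studies all the rescaled spaces $tX=(X,td)$, $t>0$, together.

Magnitude is now used as a statistic of data sets (e.g.~\cite{LASR}), so one needs to know how far it can move when the data are perturbed. Katsumasa, Roff and Yoshinaga \cite{KRY} drew attention to the lack of a stability theorem, which ideally would be a Lipschitz estimate in the Gromov--Hausdorff distance $\dGH$. They proved that magnitude is nowhere continuous on the space of all finite metric spaces, although it preserves generic limits along lines. They also conjectured that it is continuous, in the Hausdorff distance $\dH$, on the finite subsets of any finite-dimensional positive definite normed space.

That conjecture has been proved by Kali\v{s}nik and Le\v{s}nik for $\ell_1^N$ \cite{KLfinite} and by Pendyala in general \cite[Thm.~5.1]{Pendyala}. Yoshinaga \cite{Yoshinaga} has shown that at each fixed cardinality the bad approaches to a space have density zero. These theorems concern limits, and do not say how accurately the data must be known. Lipschitz estimates are available in special situations: bounded subsets of the line \cite{KLtractable}, separated configurations in a fixed Euclidean space \cite{BFLW}, and spaces with nonnegative weightings \cite{Hiyoshi}. In general, weights can be large and of both signs, and this is the source of the difficulty.

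In this paper we bound the weights, and so obtain stability theorems, for three classical families of metrics. A metric space is of \emph{negative type} if
\[
\sum_{x,y}v(x)v(y)\,d(x,y)\le 0
\]
for every finitely supported real function $v$ with sum $0$. It is \emph{hypermetric} if the same inequality holds for every finitely supported integer-valued $v$ with sum $1$. Writing $L_1$ for any space $L_1(\mu)$, we have
\[
\text{subset of }L_1\ \Longrightarrow\ \text{hypermetric}\ \Longrightarrow\ \text{negative type}
\]
\cite[Ch.~6]{DL}. The first family already contains the finite subsets of Euclidean spaces, taxicab spaces, spheres and trees. A finite space $X$ is of negative type if and only if $Z_{tX}$ is positive definite for every $t>0$ \cite[Thm.~3.3]{Meckes}. For normed spaces the three conditions coincide \cite{BDK}, and they describe the positive definite normed spaces.

\subsection*{Summary of results}

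Section~\ref{sec:unstable} shows that negative type is necessary. If a finite space is not of negative type, then magnitude is unbounded under arbitrarily small changes of the distances in one of its rescalings (Proposition~\ref{prop:pole}). In a normed space the failure occurs everywhere.

\begin{thmnowhere}
Let $U$ be a real normed space that does not embed isometrically in $L_1$. There is an integer $k$ such that, for every finite $X\subset U$ and every $\eps>0$, magnitude is unbounded on the sets $Y\subset U$ with $\#Y\le\#X+k$ and $\dH(X,Y)<\eps$.
\end{thmnowhere}

This applies, for example, to $\ell_p^3$ with $2<p\le\infty$ \cite{Dor}. It leads to a full converse of the conjecture in \cite{KRY} (Corollary~\ref{cor:converse}).

The two main theorems are proved in Sections~\ref{sec:neg} and~\ref{sec:hyper}. Call a space \emph{$\delta$-separated} if distinct points are at distance at least $\delta$.

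\begin{thmneg}
Let $n\ge2$ and $0<\delta\le1$, and put $m=4\lceil\log_2 2n\rceil^2$ and $L=(8m/\delta)^m$. If $X$ and $Y$ are $\delta$-separated spaces of negative type with at most $n$ points each, then every eigenvalue of $Z_X$ is at least $4n^2/L$, and
\[
\bigl||X|-|Y|\bigr|\le L\,\dGH(X,Y).
\]
\end{thmneg}

The content of the theorem is the size of $L$. It says that $O(\log^2n\,\log(\delta^{-1}\log n))$ binary places of each distance determine the magnitude to any fixed accuracy, whatever the dimension or diameter. The errors need not preserve negative type (Remark~\ref{rem:noise}). The constant cannot be made polynomial in $n$ and $1/\delta$ (Example~\ref{ex:willerton}).

For spaces of negative type the separation hypothesis cannot be removed. For hypermetric spaces it can.

\begin{thmhyper}
For each $n$ there is a constant $L_n$ such that any two hypermetric spaces with at most $n$ points satisfy
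\[
\bigl||X|-|Y|\bigr|\le L_n\,\dGH(X,Y).
\]
For subsets of $L_1$ one can take $L_n=2n^{n+2}$.
\end{thmhyper}

Thus magnitude is Lipschitz on the subsets of each bounded cardinality of a normed space if and only if that space embeds in $L_1$. In finite dimensions only one of the two sets need have bounded cardinality, which gives a uniform Lipschitz form of Pendyala's theorem (Corollary~\ref{cor:normed}).

The constant $2n^{n+2}$ is very large. In Section~\ref{sec:sharp} we show that its order of growth is correct, and that no other modulus of continuity can do substantially better.

\begin{thmsharp}
Fix $0<\eta<1$. For all large $n$ there are sets $X_n,Y_n\subset\ell_1$ with at most $n$ points, where $Y_n$ is obtained by moving one point of $X_n$ a distance at most $n^{-(1-\eta)n}$, such that
\[
|X_n|\ge \eta n/10\qquad\text{and}\qquad |Y_n|=o(n).
\]
\end{thmsharp}

These magnitudes always lie in $[1,n]$. So a perturbation of size $n^{-(1-\eta)n}$ in $L_1$ can cause a change of the largest possible order, while one of size $n^{-(1+\eta)n}$ causes a change of $o(1)$.

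\subsection*{Open questions}

The best exponent of $1/\delta$ in Theorem~\ref{thm:neg} is not determined here. We show only that it lies between constant multiples of $\log n$ and $\log^2n$.

\begin{question}
Does Theorem~\ref{thm:neg} hold with $m=O(\log n)$?
\end{question}

Our constant for hypermetric spaces is not explicit, and the dimension of the sets in Theorem~\ref{thm:sharp} grows with $n$.

\begin{question}
How does the best Lipschitz constant grow with $n$ for hypermetric spaces? How does it grow for subsets of $\ell_1^N$ with $N\ge2$ fixed?
\end{question}

\section{Weightings and Schur complements}\label{sec:prelim}

This section collects the linear algebra used throughout. We write $J$ for the matrix of ones and $e_x$ for a standard basis vector.

If $Z_X$ is positive definite, then
\begin{equation}\label{eq:var}
|X|=\max_{v}\bigl(2\,\one^\top v-v^\top Z_Xv\bigr)=\max_{\one^\top v=1}\frac1{v^\top Z_Xv}.
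\end{equation}
Hence $1\le|A|\le|X|$ for every nonempty $A\subseteq X$. Gomi and Meckes \cite{GM} proved that
\begin{equation}\label{eq:card}
|X|\le\#X\qquad\text{if $X$ is of negative type.}
\end{equation}
Products carry the sum metric. The similarity matrix of a product is then a Kronecker product, so weights and magnitudes multiply. In particular,
\begin{equation}\label{eq:box}
\Bigl|\prod_i\{0,\lambda_i\}\Bigr|=\prod_i\bigl(1+\tanh(\lambda_i/2)\bigr)\le\exp\Bigl(\tfrac12\sum_i\lambda_i\Bigr).
\end{equation}

Let $F$ be a finite subset of a metric space, with $Z_F$ invertible. For a point $z$ of that space put $\zeta_z=(e^{-d(x,z)})_{x\in F}$, and define
\[
\sigma_F(z,z')=e^{-d(z,z')}-\zeta_z^\top Z_F^{-1}\zeta_{z'},\qquad
\sigma_F(z)=\sigma_F(z,z),\qquad r_F(z)=1-\zeta_z^\top w_F.
\]
Let $S$ be a finite set disjoint from $F$, and put $\Sigma=(\sigma_F(z,z'))_{z,z'\in S}$ and $r=(r_F(z))_{z\in S}$. By block elimination, $Z_{F\cup S}$ is congruent to $Z_F\oplus\Sigma$ and has the same determinant. If $\Sigma$ is invertible, then
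\begin{equation}\label{eq:schur}
|F\cup S|=|F|+r^\top\Sigma^{-1}r.
\end{equation}

The next lemma reduces stability to a bound on weightings. It is a quantitative version of the lower semicontinuity proved by Meckes \cite[Thm.~2.6]{Meckes}.

\begin{lemma}\label{lem:transport}
If $Z_X$ and $Z_Y$ are positive definite, then
\[
|X|-|Y|\le2\|w_X\|_1^2\,\dGH(X,Y).
\]
\end{lemma}

\begin{proof}
An optimal correspondence gives a map $f\colon X\to Y$ that changes distances by at most $2\dGH(X,Y)$. Let $v(y)=\sum_{f(x)=y}w_X(x)$. Then $\one^\top v=|X|$. Since $u\mapsto e^{-u}$ is $1$-Lipschitz on $[0,\infty)$, we also have $v^\top Z_Yv\le|X|+2\|w_X\|_1^2\,\dGH(X,Y)$. Now apply \eqref{eq:var} to $Y$.
\end{proof}

\section{Magnitude is unstable without negative type}\label{sec:unstable}

A singular similarity matrix need not produce a pole of magnitude, because its kernel may be orthogonal to $\one$. In this section we show that poles nevertheless occur when negative type fails. Statements about unboundedness refer to spaces with invertible similarity matrix. We will use the fact that $\det Z_{tX}$ is analytic in $t>0$ and tends to $1$ as $t\to\infty$, so that its zeros are isolated.

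We begin with the easier case, in which the distances can be varied freely.

\begin{proposition}\label{prop:pole}
If a finite metric space $X$ is not of negative type, then for some $t>0$ magnitude is unbounded in every neighbourhood of $tX$ among the metrics on the same set.
\end{proposition}

\begin{proof}
Choose $t_1<t_2$ so that $Z_{t_1X}$ has a negative eigenvalue and $Z_{t_2X}$ is positive definite. Form $X_\eps$ by adding $\eps>0$ to all nonzero distances, which makes the triangle inequalities strict. For small $\eps$ there is $t_\eps\in[t_1,t_2]$ such that $Z=Z_{t_\eps X_\eps}$ is singular. It suffices to prove that magnitude is unbounded near $t_\eps X_\eps$, and then to let $t$ be a limit point of $t_\eps$ as $\eps\to0$.

A nonzero $v\in\ker Z$ has at least three nonzero entries, since spaces with one or two points have invertible similarity matrices. Consider the map $E\mapsto Ev$ on symmetric matrices with zero diagonal. A vector $u$ orthogonal to its image satisfies $u(x)v(y)+u(y)v(x)=0$ for all $x\ne y$, which forces $u=0$. So the map is onto.

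We can therefore choose $v'$ close to $v$ with $\one^\top v'\ne0$, and a small $E$ with $(Z+E)v'=0$. For small $s>0$, the matrix $(Z+E+sI)/(1+s)$ is the similarity matrix of a metric close to that of $t_\eps X_\eps$. Its magnitude $(1+s)\one^\top(Z+E+sI)^{-1}\one$ tends to infinity as $s\to0$.
\end{proof}

In a normed space the distances cannot be varied independently. We will instead perturb a singular set by adding a point very close to an existing one. If $Z_A$ is invertible, $y\in A$ and $b=\zeta_z-\zeta_y\in\R^A$, then the identity $Z_A^{-1}\zeta_y=e_y$ gives
\begin{equation}\label{eq:near}
\sigma_A(z)=2\bigl(1-e^{-d(y,z)}\bigr)-b^\top Z_A^{-1}b,\qquad r_A(z)=-b^\top w_A.
\end{equation}

\begin{theorem}\label{thm:nowhere}
Let $U$ be a real normed space that does not embed isometrically in $L_1$. There is an integer $k$ such that, for every finite $X\subset U$ and every $\eps>0$, magnitude is unbounded on the sets $Y\subset U$ with $\#Y\le\#X+k$ and $\dH(X,Y)<\eps$.
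\end{theorem}

\begin{proof}
By \cite{BDK}, $U$ is not of negative type. So there are a finite set $S_0\ni0$, with distance matrix $D$, and a vector $v_0\in\R^{S_0}$ with $\one^\top v_0=0$ and $v_0^\top Dv_0>0$. Put $k=\#S_0$. Suppose that for some nonempty $X$ and some $\eps$, the magnitudes in question are at most $C$ in absolute value. Passing to the span of $X\cup S_0$, we may assume that $2\le\dim U<\infty$.

Fix $x\in X$. Like $\det Z_{tX}$, the numerator in Cramer's formula for the weight of $tX$ at $tx$ is analytic and tends to $1$. After dilating $X$ slightly and shrinking $\eps$, we may thus assume that $Z_X$ is invertible and $w_X(x)\ne0$. Surround the points of $X$ by disjoint open balls of radius less than $\eps$, and call the ball about $x$ by the name $B$. Make the balls so small that every set with exactly one point in each has an invertible similarity matrix, and has nonzero weight at its point in $B$. These matrices all have the same number of negative eigenvalues as $Z_X$.

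A \emph{$j$-configuration} is a set consisting of $j$ points of $B$ and one point of each other ball. Call it \emph{good} if its similarity determinant is nonzero and has the sign of $\det Z_X$. Call it \emph{smooth} if the norm is differentiable at $y-y'$ for all distinct points $y,y'$ in it. Smoothness is preserved by dilation. Smooth configurations are dense, since a norm is differentiable almost everywhere.

\smallskip
\emph{Step 1: some smooth $j$-configuration with $j\le k$ is not good.}
Otherwise, when a smooth $k$-configuration is built from a $1$-configuration one point at a time, every Schur complement is positive. Its similarity matrix then has as many negative eigenvalues as $Z_X$.

Consider, however, the similarity matrix $Z$ of $X\cup(x+\tau S_0)$, and place the vector $v_\tau=\tau^{-1/2}v_0$ on $x+\tau S_0$. As $\tau\to0$, we have $v_\tau^\top Zv_\tau\to-v_0^\top Dv_0<0$, while $(Zv_\tau)(y)=O(\tau^{1/2})$ for $y\in X$. So for small $\tau$, the matrix $Z$ has more negative eigenvalues than $Z_X$. The same holds for nearby smooth configurations, a contradiction.

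From now on, let $j$ be minimal in Step 1. Then $j\ge2$.

\smallskip
\emph{Step 2: there are a smooth $j$-configuration $Y$ with $Z_Y$ singular, a point $z\in Y\cap B$, and a sequence $t_i\to1$ such that $\sigma_i:=\sigma_{t_i(Y\setminus\{z\})}(t_iz)>0$.}
Take a smooth $j$-configuration $A\cup\{z_0\}$ that is not good, where $z_0\in B\setminus A$. By minimality $A$ is good, so $\sigma_A(z_0)\le0$. By \eqref{eq:near}, $\sigma_A(z_1)>0$ for any $z_1\in B\setminus A$ close enough to a point of $A\cap B$, because the subtracted term is of second order in the distance.

Choose an open ball $B'\ni z_0,z_1$ and an open interval $I\ni1$ such that, for $t\in I$, we have $tB'\subseteq B$ and $tA$ is a $(j-1)$-configuration. The set $\Omega=B'\setminus A$ is connected. On $I\times\Omega$ define
\[
\varphi(t,z)=\sigma_{tA}(tz)=\det Z_{t(A\cup\{z\})}/\det Z_{tA}.
\]
This function is continuous, and has isolated zeros in $t$ for each $z$. Hence $\Omega$ is covered by the two open sets
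\[
\Omega_\pm=\{z\in\Omega:\pm\varphi(t,z)>0\text{ for some }t\in I\},
\]
and $z_1\in\Omega_+$.

If $\Omega_-$ is empty, take $z=z_0$; then $\varphi(1,z)=0$ and $\varphi(t,z)>0$ for nearby $t\neq1$. If not, the open set $\Omega_+\cap\Omega_-$ is nonempty, and we take $z$ in it with $A\cup\{z\}$ smooth. In both cases $\varphi(\cdot,z)$ has a zero $t_*\in I$ that is a limit of points where it is positive. Dilating $A\cup\{z\}$ by $t_*$ gives $Y$.

\smallskip
\emph{Step 3: the contradiction.}
Put $Y_i=t_iY$, and index vectors on $Y_i$ by $Y$. By minimality, $Z_{Y\setminus\{y\}}$ is invertible for each $y\in Y\cap B$. So $\sigma_i\to0$, and block inversion gives
\[
\sigma_iZ_{Y_i}^{-1}\longrightarrow vv^\top,
\]
where $v$ spans $\ker Z_Y$ and $v(y)\ne0$ for all $y\in Y\cap B$. Passing to a subsequence, we may assume that $w_{Y_i}/\|w_{Y_i}\|_2$ tends to a unit vector $\hat w$. Then $Z_Y\hat w$ is a multiple of $\one$. We claim that $\hat w$ vanishes on $Y\cap B$.

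Fix $y\in Y\cap B$. For $u\in U$, define $g_u\in\R^Y$ as follows: $g_u(y)=0$, and for $y'\ne y$, $g_u(y')$ is the derivative of $e^{-\|\,\cdot\,-y'\|}$ at $y$ along $u$. By smoothness $g_u$ is linear in $u$. As $\dim U\ge2$, there is a unit vector $u$ with $v^\top g_u=0$. Apply \eqref{eq:near} to the set $Y_i$ and the points $t_iy$ and $t_iy+su$. By homogeneity of the norm, the vector $b$ there is
\[
b_i(s)=-|s|e_y+sg_u+o(s)\qquad\text{as }(s,t_i)\to(0,1).
\]
Taking $s=\kappa\sigma_i/v(y)^2$, we obtain, uniformly for $1\le|\kappa|\le3$,
\[
\sigma_{Y_i}(t_iy+su)=|s|\bigl(2-|\kappa|+o(1)\bigr).
\]
For large $i$ this is positive at $\kappa=\pm1$ and negative at $\kappa=\pm3$. So in this range it has zeros $s_i^+>0$ and $s_i^-<0$, each a limit of points where it is positive.

Both $Y_i$ and $Y_i\cup\{t_iy+su\}$ are among the sets on which magnitude is bounded. So \eqref{eq:schur} gives $r_{Y_i}^2\le2C\sigma_{Y_i}$ at those points $t_iy+su$ where $\sigma_{Y_i}>0$. By continuity $r_{Y_i}(t_iy+s_i^\pm u)=0$; that is, $b_i(s_i^\pm)^\top w_{Y_i}=0$. Normalizing and letting $i\to\infty$ gives $-\hat w(y)\pm g_u^\top\hat w=0$ for both signs. Hence $\hat w(y)=0$, as claimed.

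Now $\hat w$ is supported on the $1$-configuration $X'=(Y\setminus B)\cup\{y\}$, so it is a multiple of $w_{X'}$. But $w_{X'}(y)\ne0=\hat w(y)$. Thus $\hat w=0$, which is impossible for a unit vector.
\end{proof}

\begin{corollary}\label{cor:converse}
If magnitude, as a function on the finite subsets of a real normed space $U$, is Hausdorff continuous at even one nonempty set, then $U$ is finite-dimensional and positive definite.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nowhere}, $U$ embeds in $L_1$. Suppose $\dim U=\infty$. By monotonicity, we reach a contradiction if every open ball, of radius $\eps$ say, contains finite sets of arbitrarily large magnitude. By Dvoretzky's theorem it is enough to find such sets in $\ell_2$.

Take $u_1,\dots,u_p\in(0,\eps^2)$, real numbers $c_i$ with sum $1$, and orthonormal vectors $e_{ij}$. Let $v$ put mass $c_i/M$ at each point $\sqrt{u_i}\,e_{ij}$, $1\le j\le M$. As $M\to\infty$,
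\[
v^\top Zv\longrightarrow\sum_{i,i'}c_ic_{i'}e^{-\sqrt{u_i+u_{i'}}}=\int h^2\,d\nu,
\qquad h(\lambda)=\sum_ic_ie^{-\lambda u_i},
\]
where $\nu$ is the probability measure on $(0,\infty)$ with Laplace transform $e^{-\sqrt u}$. By uniqueness for Laplace transforms, the functions $\lambda\mapsto e^{-\lambda u}$ with $0<u<\eps^2$ span a dense subspace of $C_0[0,\infty)$. So the integral can be made arbitrarily small subject to $h(0)=1$. Now use \eqref{eq:var}.
\end{proof}

\section{Magnitude is stable on separated spaces of negative type}\label{sec:neg}

We now turn to positive results. This section proves the first of the two main theorems.

\begin{theorem}\label{thm:neg}
Let $n\ge2$ and $0<\delta\le1$, and put $m=4\lceil\log_2 2n\rceil^2$ and $L=(8m/\delta)^m$. If $X$ and $Y$ are $\delta$-separated spaces of negative type with at most $n$ points each, then every eigenvalue of $Z_X$ is at least $4n^2/L$, and
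\[
\bigl||X|-|Y|\bigr|\le L\,\dGH(X,Y).
\]
\end{theorem}

The triangle inequality supplies bounded functions that separate any two points. The following proposition says that every vector correlates with a short product of such functions. We deduce the theorem from it first, and prove it afterwards. Write $q=\lceil\log_22n\rceil$, so that $m=4q^2$.

\begin{proposition}\label{prop:isolate}
Let $X$ be a set with at most $n$ elements. Suppose that for all distinct $a,b\in X$ we are given $\ell_{ab}\colon X\to[0,1]$, with $\ell_{ab}(a)=1$ and $\ell_{ab}+\ell_{ba}=1$. Then for each $v\in\R^X$ with $\|v\|_\infty=1$, there is a product $P$ of $T\le2q-2$ of these functions such that
\[
\Bigl|\sum_xv(x)P(x)^{2q}\Bigr|\ge 2^{-qT-1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
For $t>0$ define a norm on $\R^X$ by $N_t(f)^2=f^\top Z_{tX}^{-1}f$. Equivalently, $N_t(f)$ is the least $C\geq0$ for which $C^2Z_{tX}-ff^\top$ is positive semidefinite. The matrix $Z_{(s+t)X}$ is the entrywise product of $Z_{sX}$ and $Z_{tX}$, so the Schur product theorem gives Aronszajn's inequality \cite{Aronszajn}
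\begin{equation}\label{eq:product}
N_{s+t}(fg)\le N_s(f)N_t(g).
\end{equation}
By \eqref{eq:card}, $N_t(\one)^2=|tX|\le n$ for every $t>0$.

For distinct $a,b\in X$, put
\[
f_{ab}(x)=\frac{e^{-d(a,x)/m}-e^{-d(b,x)/m}}{1-e^{-d(a,b)/m}}.
\]
Then $f_{ab}(a)=1$ and $f_{ba}=-f_{ab}$. The numerator has absolute value at most $1-e^{-|d(a,x)-d(b,x)|/m}$, so $|f_{ab}|\le1$ by the triangle inequality. As a vector, the numerator is $Z_{(1/m)X}(e_a-e_b)$, and therefore
\[
N_{1/m}(f_{ab})^2=\frac2{1-e^{-d(a,b)/m}}\le\frac{4m}\delta.
\]
If $g$ is a product of $j<m$ of these functions, then \eqref{eq:product} gives
\begin{equation}\label{eq:monomial}
N_1(g)^2\le N_{1-j/m}(\one)^2\,(4m/\delta)^j\le n(4m/\delta)^m.
\end{equation}

Let $\|v\|_\infty=1$, and apply Proposition~\ref{prop:isolate} with $\ell_{ab}=(1+f_{ab})/2$. The function $P^{2q}$ has $2qT\le m-4q$ factors of this form. Expanding them expresses it as a convex combination of functions satisfying \eqref{eq:monomial}. By the Cauchy--Schwarz inequality,
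\[
2^{4q-m-2}\le\Bigl(\sum_xv(x)P(x)^{2q}\Bigr)^2\le n(4m/\delta)^m\,v^\top Z_Xv.
\]
Since $2^q\ge2n$, this gives $v^\top Z_Xv\ge4n^3/L\ge(4n^2/L)\|v\|_2^2$, which is the eigenvalue bound. Consequently
\begin{equation}\label{eq:wneg}
\|w_X\|_1^2\le n\|w_X\|_2^2\le\frac{L}{4n}\,w_X^\top Z_Xw_X=\frac{L}{4n}|X|\le\frac L4.
\end{equation}
The same holds for $Y$, and Lemma~\ref{lem:transport} completes the proof.
\end{proof}

For functions with values in $\{0,1\}$, Proposition~\ref{prop:isolate} comes down to a halving argument like the one used for partial identification by Wigderson and Yehudayoff \cite{WY}. Raising $P$ to the power $2q$ is what makes the process terminate when intermediate values are allowed.

\begin{proof}[Proof of Proposition~\ref{prop:isolate}]
Starting from $P_0=1$, we construct products $P_j$ of $j$ factors such that
\begin{equation}\label{eq:invariant}
\sum_xP_j(x)\le2^{-j}n\qquad\text{and}\qquad M_j:=\max_x|v(x)|P_j(x)^{2q}\ge2^{-qj}.
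\end{equation}
Given $P_j$, let $a$ attain the maximum $M_j$. If $|v(b)|P_j(b)^{2q}\le2^{-q}M_j$ for all $b\ne a$, then these terms add up to at most $M_j/2$. In that case we stop, and $P=P_j$ satisfies the required inequality with $T=j$.

Otherwise, choose $b\ne a$ with $|v(b)|P_j(b)^{2q}>2^{-q}M_j$. The functions $P_j\ell_{ab}$ and $P_j\ell_{ba}$ add up to $P_j$. Let $P_{j+1}$ be one of them whose sum over $X$ is at most half that of $P_j$. It agrees with $P_j$ at $a$ or at $b$, so $M_{j+1}\ge2^{-q}M_j$. Thus \eqref{eq:invariant} is preserved.

Finally, \eqref{eq:invariant} implies $2^{-qj}\le(2^{-j}n)^{2q}$, and hence $j\le2\log_2n\le2q-2$. So the process stops within the stated number of steps.
\end{proof}

\begin{remark}\label{rem:noise}
Let $X$ be as in the theorem. Let $X'$ be any metric space on the same set whose distances differ from those of $X$ by at most $\eps\le1/L$. Then $Z_{X'}-Z_X$ has operator norm at most $n\eps$, so $Z_{X'}-\frac12Z_X$ is positive semidefinite. Hence $|X'|\le2n$, and $\|w_{X'}\|_1^2\le L$ as in \eqref{eq:wneg}. It follows that
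\[
\bigl||X|-|X'|\bigr|=\bigl|w_X^\top(Z_{X'}-Z_X)w_{X'}\bigr|\le L\eps.
\]
The weighting is stable too: the identity $w_X-w_{X'}=Z_X^{-1}(Z_{X'}-Z_X)w_{X'}$ gives $\|w_X-w_{X'}\|_2\le L^{3/2}\eps$.
\end{remark}

\begin{example}\label{ex:willerton}
Willerton's space $W$ \cite[Ex.~2.2.8]{Leinster} has six points. Three of them are at mutual distance $2$, and all other nonzero distances are $1$. Put $u=e^{-\delta}$. On vectors constant on each of the two triples, $Z_{\delta W}$ acts by
\[
\begin{pmatrix}1+2u^2&3u\\3u&1+2u\end{pmatrix},
\]
which has determinant $(1-u)^2(1+4u)$. Its other eigenvalues are $1-u$ and $1-u^2$. So $W$ is of negative type. We find $|\delta W|=6/(1+4u)$, which tends to $6/5$ as $\delta\to0$. Thus Theorem~\ref{thm:neg} needs a separation hypothesis.

Each point of the first triple has weight $1/((1-u)(1+4u))\ge1/(5\delta)$. Let $n\ge6$, $\delta\le1/10$ and $j=\lfloor\log_6n\rfloor$. The product $(\delta W)^j$ has a point $x$ of weight $\omega\ge(5\delta)^{-j}\ge2$. Add $\eps$ to every nonzero distance from $x$. This preserves negative type and $\delta$-separation, and moves the space by at most $\eps/2$. The derivative of the magnitude at $\eps=0$ is
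\[
2\omega\sum_{y\ne x}e^{-d(x,y)}w(y)=2\omega(1-\omega).
\]
So the best Lipschitz constant in Theorem~\ref{thm:neg} is at least $\omega^2\ge(5\delta)^{-2\lfloor\log_6n\rfloor}$.
\end{example}

\section{Magnitude is Lipschitz on hypermetric spaces}\label{sec:hyper}

When points collide, the least eigenvalue of $Z_X$ tends to zero, and the method of Section~\ref{sec:neg} gives nothing. Here we show that the weighting of a hypermetric space stays bounded all the same.

\begin{theorem}\label{thm:hyper}
For each $n$ there is a constant $L_n$ such that any two hypermetric spaces with at most $n$ points satisfy
\[
\bigl||X|-|Y|\bigr|\le L_n\,\dGH(X,Y).
\]
For subsets of $L_1$ one can take $L_n=2n^{n+2}$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:L1} and~\ref{prop:hyper} below bound $\|w_X\|_1$ and $\|w_Y\|_1$ in terms of $n$. For subsets of $L_1$ the bound is $n^{n/2+1}$. Apply Lemma~\ref{lem:transport} in both directions.
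\end{proof}

To prove the two propositions, we write $Z_Xw=\one$ as the normal equations of a weighted least squares problem in which only the weights depend on $X$.

\begin{definition}
A finite set $\mathcal A=\{(a_i,b_i)\}\subset\R^n\times\R$ \emph{presents} an $n\times n$ matrix $Z$ if there are numbers $p_i\ge0$ with
\[
Z=\sum_ip_i\,a_ia_i^\top\qquad\text{and}\qquad\one=\sum_ip_ib_i\,a_i.
\]
\end{definition}

Suppose $\mathcal A$ presents $Z$ and $\mathcal A'$ presents $Z'$. Multiplying the defining equations entrywise shows that the entrywise product of $Z$ and $Z'$ is presented by
\[
\mathcal A\mathcal A'=\{(aa',bb'):(a,b)\in\mathcal A,\ (a',b')\in\mathcal A'\}.
\]
The next lemma is classical. It goes back to Jacobi; see also \cite{BT,Stewart}.

\begin{lemma}\label{lem:jacobi}
Suppose $\mathcal A$ presents an invertible matrix $Z$, and let $A$ be the matrix with rows $a_i^\top$. Then $Z^{-1}\one$ is a convex combination of the vectors $A_I^{-1}b_I$, where $I$ runs over the sets of $n$ rows for which the submatrix $A_I$ is invertible.
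\end{lemma}

\begin{proof}
Let $P=\operatorname{diag}(p_i)$, and let $A^x$ be $A$ with column $x$ replaced by $b$. Then $Z=A^\top PA$, and replacing column $x$ of $Z$ by $\one$ gives $A^\top PA^x$. Put $p_I=\prod_{i\in I}p_i$. Cramer's rule and the Cauchy--Binet formula give
\[
(Z^{-1}\one)(x)=\frac{\sum_Ip_I\det A_I\det A^x_I}{\sum_Ip_I(\det A_I)^2}
=\frac{\sum_Ip_I(\det A_I)^2\,(A_I^{-1}b_I)(x)}{\sum_Ip_I(\det A_I)^2}.\qedhere
\]
\end{proof}

For $S\subseteq X$, the \emph{cut pseudometric} is $d_S(x,y)=|\one_S(x)-\one_S(y)|$. A finite metric embeds in $L_1$ if and only if it is a nonnegative combination of cut pseudometrics \cite[Ch.~4]{DL}. The next proof uses the familiar description of $e^{-d}$ as an average over partitions, as in \cite{RR}.

\begin{proposition}\label{prop:L1}
If $X\subset L_1$ has $n$ points, then $|w_X(x)|\le n^{n/2}$ for all $x\in X$.
\end{proposition}

\begin{proof}
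For $\lambda\ge0$, the matrix with entries $e^{-\lambda d_S(x,y)}$ is
\[
e^{-\lambda}\one\one^\top+(1-e^{-\lambda})\bigl(\one_S\one_S^\top+\one_{X\setminus S}\one_{X\setminus S}^\top\bigr).
\]
Since $e^{-\lambda}\one+(1-e^{-\lambda})(\one_S+\one_{X\setminus S})=\one$, it is presented by $\mathcal A=\{0,1\}^n\times\{1\}$. As $\mathcal A\mathcal A=\mathcal A$, the same set presents $Z_X$. By Lemma~\ref{lem:jacobi}, $w_X(x)$ is an average of quotients of $n\times n$ determinants with entries $0$ and $1$. The denominators are nonzero integers, and the numerators have absolute value at most $n^{n/2}$ by Hadamard's inequality.
\end{proof}

For hypermetric spaces we need two known facts.
\begin{enumerate}
\item[(H1)] The cone of hypermetric pseudometrics on $n$ points is generated by finitely many of its elements (Deza, Grishukhin and Laurent \cite{DGL}).
\item[(H2)] A finite hypermetric is the squared Euclidean distance on a set of points of a sphere (Assouad; see \cite[\S14.1]{DL}). So its distance matrix is $MJ-G$, with $M\ge0$ and $G$ positive semidefinite.
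\end{enumerate}

\begin{proposition}\label{prop:hyper}
The weightings of $n$-point hypermetric spaces form a bounded subset of $\R^n$.
\end{proposition}

\begin{proof}
In this proof, exponentials and powers of matrices are taken entrywise. Fix a hypermetric pseudometric, with distance matrix $D$. We claim that a single finite set presents $e^{-\lambda D}$ for all $\lambda\ge0$. Granting this, take the product of these sets over the generators in (H1). It presents $Z_X$ for every $n$-point hypermetric space $X$, so Lemma~\ref{lem:jacobi} confines $w_X$ to a fixed polytope.

A presentation can be pulled back along the map that identifies points at distance zero. So we may assume that $D$ is a metric. Write $D=MJ-G$ as in (H2).

First consider small $\lambda$. The matrices $G^j$, $j\ge1$, are positive semidefinite. For some $k$, they all lie in the span of $G^1,\dots,G^k$. Express the tail of the exponential series in terms of these by a fixed linear rule. This gives
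\[
e^{-\lambda D}=e^{-\lambda M}\Bigl(J+\sum_{j=1}^kc_j(\lambda)G^j\Bigr),\qquad c_j(\lambda)=\frac{\lambda^j}{j!}+O(\lambda^{k+1}).
\]
Hence there is $\lambda_0>0$ such that all the $c_j$ are nonnegative on $[0,\lambda_0]$. Write each of $G^1,\dots,G^k$ as a sum of matrices $aa^\top$. Take the corresponding pairs $(a,0)$, together with $(\one,1)$ and $(\one,e^{\lambda_0M})$. These present $e^{-\lambda D}$ for $0\le\lambda\le\lambda_0$, because $e^{\lambda M}$ is a convex combination of $1$ and $e^{\lambda_0M}$.

Now consider $\lambda_0\le\lambda\le\infty$, where $e^{-\infty D}$ means the identity matrix. By \eqref{eq:card}, the matrices
\[
\begin{pmatrix}e^{-\lambda D}&\one\\ \one^\top&n+1\end{pmatrix}
\]
are positive definite. They form a compact subset of the open cone of positive definite matrices, so they lie in the convex hull of finitely many elements of that cone. Write each of those as a sum of matrices $\binom ab\binom ab^\top$. The resulting pairs $(a,b)$ present $e^{-\lambda D}$ for all $\lambda\ge\lambda_0$. The union of our two finite sets proves the claim.
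\end{proof}

Some dependence on cardinality is unavoidable, since $\{0,\eps e_1,\dots,\eps e_M\}\subset\ell_1$ has magnitude $1+M\tanh(\eps/2)$. In finite dimensions, however, one of the two sets may be arbitrarily large. The decomposition of the metric in the following proof is the one used by Pendyala \cite[Thm.~5.1]{Pendyala}.

\begin{corollary}\label{cor:normed}
Let $U$ be an $N$-dimensional subspace of $L_1$, and let $X,Y\subset U$ be finite. If $\#X=n$ and $\dH(X,Y)\le\eps\le1/(nN)$, then
\[
\bigl||X|-|Y|\bigr|\le4Nn^{n+3}\eps.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:transport} and Proposition~\ref{prop:L1} give $|X|-|Y|\le2n^{n+2}\eps$. For the other inequality we may assume, by monotonicity, that $X\subseteq Y$.

Let $\Phi$ be the sum of the absolute values of the functions in an Auerbach basis of $U$. Then $\int\Phi\,d\mu=N$, and $|u|\le\|u\|\Phi$ pointwise for $u\in U$. We have
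\[
\|y-y'\|=\iint\bigl|\one_{y(\omega)>s}-\one_{y'(\omega)>s}\bigr|\,ds\,d\mu(\omega).
\]
Split this metric on $Y$ as $d_0+d_1$, where $d_1$ is the integral over those $(\omega,s)$ with $|s-x(\omega)|\le\eps\Phi(\omega)$ for some $x\in X$. That region has measure at most $2nN\eps$. So $d_1=\sum_S\lambda_Sd_S$ with $\lambda_S\ge0$ and $\sum_S\lambda_S\le2nN\eps$.

Each point of $Y$ is at $d_0$-distance zero from a point of $X$. Thus the metric quotient $X_0$ of $(Y,d_0)$ is a subset of $L_1$ with at most $n$ points, and $\dGH(X_0,X)\le nN\eps$. Since $Y$ embeds isometrically in $X_0\times\prod_S\{0,\lambda_S\}$, we can use \eqref{eq:box}, \eqref{eq:card} and Theorem~\ref{thm:hyper} in turn to obtain
\[
|Y|\le|X_0|e^{nN\eps}\le|X_0|+2n^2N\eps\le|X|+2Nn^{n+3}\eps+2n^2N\eps.\qedhere
\]
\end{proof}

\section{Stability in $L_1$ has a sharp threshold}\label{sec:sharp}

The determinants in Proposition~\ref{prop:L1} can be very large. In this section we use them to produce large changes of magnitude.

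\begin{theorem}\label{thm:sharp}
Fix $0<\eta<1$. For all large $n$ there are sets $X_n,Y_n\subset\ell_1$ with at most $n$ points, where $Y_n$ is obtained by moving one point of $X_n$ a distance at most $n^{-(1-\eta)n}$, such that
\[
|X_n|\ge \eta n/10\qquad\text{and}\qquad |Y_n|=o(n).
\]
\end{theorem}

Let $\chi(k)$ be the largest absolute value of an entry in the inverse of an invertible $k\times k$ matrix of zeros and ones. Alon and V\~u \cite{AV} proved that
\begin{equation}\label{eq:AV}
\chi(k)=k^{(1/2+o(1))k}.
\end{equation}

A \emph{marked set} $(F,x)$ consists of a nonempty finite set $F\subset\ell_1^N$, for some $N$, and a point $x\in\ell_1^N\setminus F$. We attach to it the numbers
\[
\sigma=\sigma_F(x)\in(0,1]\qquad\text{and}\qquad g=|r_F(x)|/\sqrt\sigma.
\]
By \eqref{eq:schur}, $g^2=|F\cup\{x\}|-|F|$ is the contribution of $x$ to the magnitude. That contribution will be lost if $x$ moves much further than $\sigma$ in a new direction. Our aim is to make $\sigma$ very small while keeping $g$ large, by repeatedly replacing the marked point with a small cluster.

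For nonempty $S\subseteq\{0,1\}^k\setminus\{0\}$ and $0<t\le1/k$, put
\[
F_S=(F\times\{0\})\cup\{(x,ts):s\in S\}\subset\ell_1^{N+k}.
\]
Let $E=(e^{2t\,s\cdot s'}-1)_{s,s'\in S}$ and $\rho(S)=\min\{c^\top Ec:\one^\top c=1\}$.

\begin{lemma}\label{lem:replace}
With this notation,
\begin{equation}\label{eq:replace}
\left|\sqrt{|F_S|-|F|}-g\sqrt{\frac\sigma{\sigma+\rho(S)}}\right|\le\sqrt{kt}.
\end{equation}
Moreover, let $s_0\in S$, $x'=(x,ts_0)$ and $F'=F_S\setminus\{x'\}$. If $c\in\R^S$ has $\one^\top c=1$ and $c(s_0)\ne0$, then
\begin{equation}\label{eq:newsigma}
\sigma_{F'}(x')\le(\sigma+c^\top Ec)/c(s_0)^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\zeta_{(x,ts)}=e^{-t\|s\|_1}\zeta_x$ and $\|s-s'\|_1=\|s\|_1+\|s'\|_1-2s\cdot s'$. Put $\Lambda=\operatorname{diag}(e^{-t\|s\|_1})$ and $u(s)=e^{t\|s\|_1}-1$. The matrix and vector in \eqref{eq:schur} are then
\[
\Sigma=\Lambda(\sigma J+E)\Lambda\qquad\text{and}\qquad r=\Lambda\bigl(r_F(x)\one+u\bigr).
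\]
The same calculation applies with $\{x\}$ in place of $F$, when $\sigma$ and $r_F(x)$ become $0$. It shows that $E$ is positive definite and, by \eqref{eq:box}, that
\[
u^\top E^{-1}u=|t(S\cup\{0\})|-1\le e^{kt/2}-1\le kt.
\]
Now $\sqrt{|F_S|-|F|}$ is the length of $r_F(x)\one+u$ in the inner product given by $(\sigma J+E)^{-1}$. In that inner product, $\one$ has length $(\sigma+\rho(S))^{-1/2}$ and $u$ has length at most $\sqrt{kt}$. This proves \eqref{eq:replace}.

The Schur complement $\sigma_{F'}(x')$ is the minimum of $\gamma^\top\Sigma\gamma$ over $\gamma\in\R^S$ with $\gamma(s_0)=1$. Taking $\gamma$ proportional to $\Lambda^{-1}c$ gives \eqref{eq:newsigma}.
\end{proof}

Put $Q_k=4k^2(k+1)^2((k+1)!)^2$. The following proposition describes one step of the construction. We first use it to prove the theorem.

\begin{proposition}\label{prop:step}
Suppose $\chi(k)\ge2$. Let $(F,x)$ be a marked set with $\sigma\le Q_k^{-6}$, and put $\theta=\sigma^{1/12}$ and $X=F\cup\{x\}$. Then there is a marked set $(F',x')$ such that $X'=F'\cup\{x'\}$ has $\#X+k$ points and
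\[
\sigma_{F'}(x')\le\frac{2\sigma}{\chi(k)^2},\qquad
\bigl||X'|-|X|\bigr|\le6\theta|X|,\qquad
|F'|\le|F|+2\theta|X|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $M=\lfloor\eta n/4\rfloor$, and start from $F_0=\{e_1,\dots,e_M\}$ with marked point $0$. Solving for the weightings by symmetry gives
\[
|F_0|=\frac M{1+(M-1)e^{-2}}\le e^2,\qquad|F_0\cup\{0\}|=1+M\tanh\tfrac12.
\]
Also $\sigma_0:=\sigma_{F_0}(0)=1-e^{-2}|F_0|$, which tends to $0$ as $n\to\infty$.

Fix $k_0$ with $\chi(k_0)\ge2$, and let $k=\lfloor n/\log^2n\rfloor$. For large $n$ we have $\sigma_0\le Q_{k_0}^{-6}$ and $\chi(k)\ge2$. Each application of Proposition~\ref{prop:step} at least halves $\sigma$. So after $\lceil6\log_2Q_k\rceil=o(n)$ applications with parameter $k_0$, we have $\sigma\le Q_k^{-6}$. Now apply it $\lfloor(1-\eta/2)n/k\rfloor$ more times with parameter $k$. Call the result $(F,x)$, and put $X_n=F\cup\{x\}$.

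This set has at most $M+1+o(n)+(1-\eta/2)n\le n$ points. Since $\log k\sim\log n$, \eqref{eq:AV} gives
\[
\sigma=\sigma_F(x)\le n^{-(1-\eta/2-o(1))n}.
\]
The successive values of $\theta$ decrease geometrically, so their sum is $O(\sigma_0^{1/12})=o(1)$. Consequently $|F|=o(n)$ and, for large $n$,
\[
|X_n|=(1+o(1))M\tanh\tfrac12\ge\eta n/10.
\]

Finally, let $Y_n=F_S$, where $S=\{1\}\subset\{0,1\}$ and $t=n\sigma$. This moves $x$ a distance $t\le n^{-(1-\eta)n}$ in a new coordinate direction. Here $\rho(S)=e^{2t}-1\ge n\sigma$, and $g^2\le n$ by \eqref{eq:card}. So \eqref{eq:replace} gives $|Y_n|\le|F|+4=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take a $k\times k$ matrix $A$ of zeros and ones with $|A^{-1}(j,i)|=\chi(k)$. Its columns, together with $0$, form an affine basis of $\R^k$. In this basis the vertex $e_i$ of the cube has $A^{-1}(j,i)$ as a barycentric coordinate. Reflect the cube so as to move $e_i$ to the origin. We obtain an affine basis $S\subseteq\{0,1\}^k$, a point $s_0\in S$ and a vector $c\in\R^S$ with
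\[
\one^\top c=1,\qquad\sum_sc(s)s=0,\qquad|c(s_0)|=\chi(k)\ge2.
\]
In particular $0\notin S$. By Cramer's rule, every barycentric coordinate of a vertex of the cube has absolute value at most $K=(k+1)!$.

Put $t=\sigma^{2/3}$. The hypothesis on $\sigma$ gives $Q_k\sigma^{1/3}\le\theta^2$, and hence $2kt\le\theta^2\le1$. We estimate $\rho$ for $S$ and for $S\setminus\{s_0\}$.

The term $2t\,s\cdot s'$ in the expansion of $E$ contributes nothing to $c^\top Ec$. Since $0\le e^z-1-z\le z^2$ on $[0,1]$, it follows that
\begin{equation}\label{eq:rhoS}
\rho(S)\le c^\top Ec\le(k+1)^2K^2(2kt)^2=Q_kt^2\le\theta^2\sigma.
\end{equation}

Next, let $\beta\colon\R^k\to\R$ be the barycentric coordinate belonging to $s_0$. It vanishes on the affine hull of $S\setminus\{s_0\}$, and $|\beta(0)|\ge2$. Its partial derivatives are at most $2K$ in absolute value. So every point of that affine hull has squared Euclidean norm at least $1/(kK^2)$. The matrix $E-(2t\,s\cdot s')_{s,s'}$ is positive semidefinite by the Schur product theorem, and therefore
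\begin{equation}\label{eq:rhoS0}
\rho(S\setminus\{s_0\})\ge\frac{2t}{kK^2}\ge\frac t{Q_k}\ge\frac\sigma{\theta^2}.
\end{equation}

Let $F'=F_{S\setminus\{s_0\}}$ and $x'=(x,ts_0)$, so that $X'=F_S$. As $\#S=k+1$, this set has $\#X+k$ points. The bound on $\sigma_{F'}(x')$ follows from \eqref{eq:newsigma} and \eqref{eq:rhoS}. Inserting \eqref{eq:rhoS} and \eqref{eq:rhoS0} into \eqref{eq:replace} gives
\[
\Bigl|\sqrt{|X'|-|F|}-g\Bigr|\le\theta(g+1)\qquad\text{and}\qquad\sqrt{|F'|-|F|}\le\theta(g+1).
\]
Since $g^2=|X|-|F|$ and $\theta\le1$, we deduce that
\[
\bigl||X'|-|X|\bigr|\le3\theta(g+1)^2\qquad\text{and}\qquad|F'|-|F|\le\theta(g+1)^2.
\]
Finally, $(g+1)^2\le2(g^2+1)\le2|X|$ because $|F|\ge1$.
\end{proof}

\end{document}
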